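\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sHom}{\mathcal{H}\mathrm{om}}
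\newcommand{\lt}{\mathrm{lt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title[Akizuki-Nakano vanishing for globally $F$-split varieties]{Akizuki-Nakano vanishing theorem\\ for singular globally $F$-split varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Akizuki-Nakano vanishing theorem to singular globally $F$-split varieties and arbitrary ample line bundles. It holds for normal Cohen-Macaulay 3-folds in odd characteristic. For locally complete intersections of any dimension and characteristic, it holds in degrees below the codimension of the singular locus. For normal isolated singularities of any dimension, it is equivalent to a local depth condition. We give an application to deformations of Fano varieties, and we answer a question of Sato and Takagi on thickenings in the negative.
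\end{abstract}

\maketitle

\section{Introduction}
On a smooth complex projective variety $X$, the Akizuki-Nakano theorem gives $H^i(X,\Omega_X^j\otimes\sL^{-1})=0$ for $\sL$ ample and $i+j<\dim X$. On a singular variety one has to choose between the K\"ahler differentials $\Omega_X^j$ and their reflexive hull $\Omega_X^{[j]}$, and the following is known.

\begin{thm}\label{char0}
Let $\sL$ be an ample line bundle on a complex projective variety $X$ of dimension $d$, whose singular locus has dimension $s$.
\begin{enumerate}
\item[\textup{(1)}] \textup{(\cite{GKP}, \cite{KSS})} Suppose that $X$ is log canonical and $i+j<d$. The group $H^i(X,\Omega_X^{[j]}\otimes\sL^{-1})$ vanishes if $i\le 1$, and also if $X$ is a Cohen-Macaulay 3-fold.
\item[\textup{(2)}] \textup{(\cite{Hamm})} For a locally complete intersection $X$, the group $H^i(X,\Omega_X^j\otimes\sL^{-1})$ vanishes if $i+j<d-s$.
\end{enumerate}
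\end{thm}

In characteristic $p>0$, the natural setting for such statements is that of globally $F$-split varieties. Sato and Takagi \cite[Theorem 1.2]{ST} proved analogs of both parts for globally $F$-regular varieties of dimension at most three. They require $\sL$ to be globally generated and to define a generically \'etale morphism. They also require isolated singularities in (1) and $p\ge 5$ in (2).

There has been much progress since then. Petrov \cite{Pet} settled the smooth case in every dimension. The work of Jovinelly, Lehmann and Riedl \cite{JLR} on the tangent sheaf yields the case $i=0$ of (1). Closest to the present paper is a theorem of Kawakami \cite[Theorem E]{Kaw}, which gives (1) for every ample $\sL$ on a normal Cohen-Macaulay globally $F$-split 3-fold that is $F$-rational in codimension two. The last hypothesis excludes, for instance, curves of simple elliptic or cusp singularities, which Theorem \ref{char0} allows.

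Our main theorem has no upper bound on the dimension and no $F$-rationality hypothesis.

\begin{thm}[Theorem \ref{one-forms}, Corollaries \ref{threefold}, \ref{lci} and \ref{isolated}]\label{main}
Let $X$ be a globally $F$-split projective variety of dimension $d$ over a perfect field of characteristic $p>0$, whose singular locus has dimension $s$. Below, $\sL$ ranges over all ample line bundles on $X$.
\begin{enumerate}
\item[\textup{(1)}] If $X$ is normal, $d\ge 3$ and $p\ne 2$, then
\[H^1(X,\Omega_X^{[1]}\otimes\sL^{-1})=0.\]
If $X$ is moreover a Cohen-Macaulay 3-fold, then $H^i(X,\Omega_X^{[j]}\otimes\sL^{-1})=0$ for $i+j<3$.
\item[\textup{(2)}] If $X$ is a locally complete intersection, then
\[H^i(X,\Omega_X^j\otimes\sL^{-1})=0\quad\text{for } i+j<d-s.\]
\item[\textup{(3)}] Suppose that $X$ is normal with isolated singularities. Then $H^i(X,\Omega_X^{[j]}\otimes\sL^{-1})=0$ for all $\sL$ and all $i+j<d$ if and only if $\depth\Omega^{[j]}_{X,x}\ge d-j$ for all $j$ and all singular points $x$.
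\end{enumerate}
\end{thm}

Part (2) is the full analog of Hamm's theorem, and its range cannot be enlarged (Remark \ref{sharp}). Some local condition is unavoidable in (3), since the vanishing fails for terminal 4-folds even in characteristic zero \cite[Example 4.6]{GKP}.

Part (1) falls short of Theorem \ref{char0} (1) in two respects. For $p=2$, we prove it only when the rational double points occurring in codimension two are $F$-rational; this still contains Kawakami's theorem on 3-folds. For $j\ge 2$ and arbitrary singularities, we obtain the vanishing of $H^1$ only when $j\le d-s-3$. See Question \ref{question}.

Parts (2) and (3) are proved in \S\ref{sec:codim}. We run Raynaud's descending induction \cite{DI} on the smooth locus, using Petrov's decomposition, and keep track of the classes that vanish locally on $X$. Part (1) is harder, because the singular locus may have codimension two. In \S\ref{sec:surface} we show that, at points of codimension two, the obstructions to lifting a one-form through the iterated Cartier operators lie in Frobenius stable modules of finite length. In \S\ref{sec:oneforms} we use Witt vectors to show that such obstructions disappear after a negative twist.

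Part (2) extends two applications in \cite{ST} to all dimensions. We also show that the bound $t\le p$ in the second one is optimal, which answers \cite[Question 5.7]{ST}.

\begin{thm}[Theorems \ref{fano}, \ref{thick} and \ref{counter}]
Let $X\subseteq\PP^N_k$ be a globally $F$-split locally complete intersection variety over a perfect field $k$ of characteristic $p>0$, with $d$ and $s$ as above. Let $X_t$ be its $t$-th thickening.
\begin{enumerate}
\item[\textup{(1)}] If $X$ is Fano with isolated singularities, then it has unobstructed deformations and lifts to $W(k)$.
\item[\textup{(2)}] We have $H^i(X_t,\sO_{X_t}(-\ell))=0$ for $i<d-s$, $\ell\ge 1$ and $t\le p$. For every $p$, this fails for $t=p+1$ on a smooth toric Fano 3-fold.
\end{enumerate}
\end{thm}

\begin{notation}
We fix a perfect field $k$ of characteristic $p>0$. Varieties are integral, separated and of finite type over $k$, differentials are taken over $k$, and $F$ is the absolute Frobenius. We put $s=0$ when $X$ is smooth. For a normal variety $X$, we write $\iota:U\hookrightarrow X$ for the smooth locus, so that $\Omega_X^{[j]}=\iota_*\Omega_U^j$. The \emph{height} of a point $x$ is $\dim\sO_{X,x}$, and $H^i_x(M)$ is the local cohomology of the stalk $M_x$ at the maximal ideal.
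\end{notation}

\section{Preliminaries}
\subsection{Frobenius splittings}
A scheme $X$ is \emph{globally $F$-split} if there is an $\sO_X$-linear map $\sigma:F_*\sO_X\to\sO_X$ with $\sigma(1)=1$. An $F$-finite local ring is \emph{$F$-pure} if its spectrum is globally $F$-split. The next statement follows from \cite[Section 3]{JLR}, and we include a proof along their lines.

\begin{prop}[cf.~{\cite[Theorem 3.6]{JLR}}]\label{H0}
If $\sL$ is an ample line bundle on a normal globally $F$-split projective variety $X$ of positive dimension, then $H^0(X,\Omega_X^{[j]}\otimes\sL^{-1})=0$ for all $j$.
\end{prop}

\begin{proof}
We may take $k$ algebraically closed. Slopes are computed with $\sL$, and closed subsets of codimension two are ignored. We use two facts. Every torsion free sheaf has a Frobenius pull-back whose Harder-Narasimhan factors are strongly semistable \cite[Theorem 2.7]{Lan}. Tensor products of strongly semistable sheaves are strongly semistable (\cite{RR}, \cite[Theorem 6.1]{Lan}). These are proved for nef polarizations on smooth varieties, and they pass to $X$ because pull-back to a generically \'etale alteration preserves Harder-Narasimhan filtrations.

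Let $\sF\subseteq T_X$ be a foliation, that is, a saturated subsheaf closed under brackets and $p$-th powers. It factors the Frobenius as $X\xrightarrow{\pi}X/\sF\xrightarrow{g}X$. A splitting restricts to a nonzero map $g_*\sO_{X/\sF}\to\sO_X$, which is a nonzero section of $\omega_g$. Since $\omega_\pi\cong(\det\sF)^{p-1}$ by \cite{Ek}, we have $\pi^*\omega_g\cong\det(T_X/\sF)^{p-1}$. Hence
\begin{equation}\label{fol}
\deg(T_X/\sF)\ge 0.
\end{equation}

Next let $\sE$ be semistable, and let $e$ be minimal such that the Harder-Narasimhan factors of $F^{e*}\sE$ are strongly semistable. Suppose that $e>0$. By Cartier descent, some step $\sG$ of the filtration is not preserved by the canonical connection. This gives a nonzero map $T_X\to\sHom(\sG,F^{e*}\sE/\sG)$. Its kernel is a foliation, as the connection has zero curvature and $p$-curvature. Its image has negative degree, contrary to \eqref{fol}. So semistable sheaves are strongly semistable.

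It follows that the part of the Harder-Narasimhan filtration of $T_X$ with slopes $\ge 0$ is a foliation. By \eqref{fol} it is all of $T_X$. Thus no tensor power of $\Omega_X^{[1]}$ has a subsheaf of positive degree, and neither has $\Omega_X^{[j]}$.
\end{proof}

Let $(R,\m)$ be a normal local domain of dimension $n$, essentially of finite type over $k$, with a splitting $\sigma$. Let $\omega$ be its module of reflexive top forms and $\Tr:F_*\omega\to\omega$ the trace. There is a reflexive section $\lambda$ of $\omega^{1-p}$ with $\sigma(a)\theta=\Tr(a\lambda\theta^p)$ for $a\in R$ and $\theta\in\omega$ \cite[Section 1.3]{BK}. Put $c_\theta=\lambda\theta^{p-1}\in R$. For $\eta\in H^n_\m(R)$, we get
\begin{equation}\label{trace}
\theta\cdot\sigma(\eta)=\Tr(c_\theta\,\theta\cdot\eta)\quad\text{in } H^n_\m(\omega).
\end{equation}
By local duality, $H^n_\m(\omega)$ is the injective hull of $R/\m$, and $H^n_\m(R)=\Hom(\omega,H^n_\m(\omega))$.

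\begin{lem}\label{sigma}
For every $\eta\in H^n_\m(R)$, we have $\sigma(\eta)\in R\eta$.
\end{lem}

\begin{proof}
View $\eta$ and $\sigma(\eta)$ as maps $\omega\to H^n_\m(\omega)$. By \eqref{trace}, the second vanishes on the kernel of the first. Hence $\sigma(\eta)$ is $\eta$ followed by an endomorphism of the injective hull, so it lies in $\widehat{R}\eta=R\eta$.
\end{proof}

\subsection{Cartier operators and Witt vectors}
\begin{thm}[{\cite[Theorem 1.1]{Pet}}]\label{petrov}
If $U$ is a smooth globally $F$-split variety, not necessarily proper, then $F_*\Omega_U^\bullet\cong\bigoplus_j\Omega_U^j[-j]$ in the derived category of $\sO_U$-modules.
\end{thm}

For the following facts, see \cite{Il2} and \cite[Section 2.4]{KS}. On a smooth variety $U$ there are subbundles $B_e\subseteq Z_e\subseteq F^e_*\Omega_U^1$ for $e\ge 1$, and the iterated Cartier operator gives an exact sequence
\begin{equation}\label{cartier}
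0\to B_e\to Z_e\xrightarrow{C^e}\Omega_U^1\to 0.
\end{equation}
The quotient $F^e_*\Omega^1_U/Z_e$ is an iterated extension of subbundles of $F^i_*\Omega_U^2$ with $1\le i\le e$. Serre's map
\[\psi:W_e\sO_U\to B_e,\qquad (f_0,\dots,f_{e-1})\mapsto\textstyle\sum_i f_i^{p^{e-1-i}-1}df_i,\]
identifies $B_e$ with the cokernel of $F:W_e\sO_U\to F_*W_e\sO_U$.

On a normal globally $F$-split variety $X$, we define $B_e$ as this cokernel and still write $\psi$ for the projection. We also write $Z_e$ for $\iota_*Z_e$. The Verschiebung $V$ and the restriction $\rho$ give exact sequences, compatible with $\psi$,
\begin{equation}\label{witt}
0\to W_{e-1}\sO_X\xrightarrow{V}W_e\sO_X\xrightarrow{\rho}\sO_X\to 0,\qquad
0\to F_*B_{e-1}\xrightarrow{V}B_e\xrightarrow{\rho}B_1\to 0.
\end{equation}
The second one is $\sO_X$-linear. Since $B_1$ is a direct summand of $F_*\sO_X$, all the $B_e$ are reflexive.

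\subsection{Duality and Cousin complexes}
Let $X$ be a normal projective variety of dimension $d$ with an ample line bundle $\sL$.

\begin{lem}\label{serre}
Let $M$ be a bounded complex with coherent cohomology, and fix $i$. Then $H^i(X,M\otimes\sL^{-m})=0$ for all $m\gg0$ if and only if $H^i_x(M)=0$ for all closed points $x$.
\end{lem}

\begin{proof}
Put $\sG=\mathcal{E}\mathrm{xt}^{-i}(M,\omega_X^\bullet)$. For $m\gg0$, the first group is dual to $H^0(X,\sG\otimes\sL^m)$ by duality and Serre vanishing. The second is the Matlis dual of $\sG_x$.
\end{proof}

Now assume $d\ge3$. Let $M$ be a reflexive coherent sheaf or $W_e\sO_X$. We write $C^\bullet(M)$ for the first three terms of its Cousin complex \cite[Chapter IV]{Har}:
\[C^0(M)\xrightarrow{\partial}C^1(M)\xrightarrow{\partial}C^2(M),\qquad C^i(M)=\bigoplus_{\operatorname{ht}y=i}H^i_y(M).\]
Each summand is a constant sheaf on the closure of $y$. These sheaves $M$ are Cohen-Macaulay at points of height $\le2$, so $C^\bullet$ preserves short exact sequences of them.

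Let $S=(S_y)$ be a family of finite length submodules $S_y\subseteq H^2_y(M)$, indexed by the points of height two and almost all zero. We write $C^\bullet(M,S)$ for the complex in which $H^2_y(M)$ is replaced by $H^2_y(M)/S_y$. For a point $x$ of height three, put
\[H_x(M,S)=\operatorname{Coker}\bigl(C^1(M,S)_x\to C^2(M,S)_x\bigr).\]
The complex $C^\bullet(M)_x$ computes the cohomology of the punctured spectrum at $x$. So $H_x(M,S)$ is naturally a quotient of $H^3_x(M)$. After trivializing $\sL$ at $x$, a global section $b$ of $C^2(M,S)\otimes\sL^{-m}$ has a \emph{local class} $[b]_x\in H_x(M,S)$. Cocycles and coboundaries refer to the complex of global sections.

\begin{lem}\label{cousin}
Let $M$ be a reflexive coherent sheaf.
\begin{enumerate}
\item[\textup{(1)}] The sheaf $\mathcal{H}^1(C^\bullet(M,S))$ is coherent.
\item[\textup{(2)}] For $m\gg0$, every $1$-cocycle of $C^\bullet(M,S)\otimes\sL^{-m}$ is a coboundary.
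\item[\textup{(3)}] Each section $b$ as above has only finitely many nonzero local classes.
\item[\textup{(4)}] Fix finite length submodules $T_x\subseteq H_x(M,S)$, almost all zero. For $m\gg0$, every global section $b$ of $C^2(M,S)\otimes\sL^{-m}$ with $[b]_x\in T_x$ for all $x$ is a coboundary.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sK^\bullet$ be the residual complex representing $\omega_X^\bullet[-d]$. Thus $\sK^i$ is the sum of the injective hulls $I(y)$ of the residue fields at the points of height $i$. Put $M'=\sHom(M,\omega_X)$. On the open set where $X$ and $M$ are Cohen-Macaulay, $\sHom(M',\sK^\bullet)$ is the Cousin resolution of $M$. This set contains all points of height $\le2$, so the first three terms of $\sHom(M',\sK^\bullet)$ form $C^\bullet(M)$.

Let $\sG\subseteq M'$ be the coherent subsheaf of sections that are killed by $S_y\subseteq\Hom(M'_y,I(y))$ for every $y$. By Matlis duality, the first three terms of $\sHom(\sG,\sK^\bullet)$ form $C^\bullet(M,S)$. This gives (1). Moreover,
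\begin{equation}\label{dual}
H^i\Gamma\bigl(X,\sHom(\sG,\sK^\bullet)\otimes\sL^{-m}\bigr)\cong H^{d-i}(X,\sG\otimes\sL^m)^*,
\end{equation}
which vanishes for $i\le2$ and $m\gg0$. This gives (2).

Let $x$ have height three. Then $H^0_x(M'/\sG)=0=H^1_x(M')$, so $H^1_x(\sG)=0$. By local duality, $\sHom(\sG,\sK^\bullet)_x$ is exact in degree two. Hence the differential embeds $H_x(M,S)$ in $\Hom(\sG_x,I(x))$. The local classes of $b$ are then the components of $\partial b$, which gives (3).

For (4), let $\sG'\subseteq\sG$ be the subsheaf of sections killed by all the $T_x$. It agrees with $\sG$ at points of height $\le2$, and $b$ is a $2$-cocycle of $\sHom(\sG',\sK^\bullet)\otimes\sL^{-m}$. Apply \eqref{dual} to $\sG'$.
\end{proof}

\section{Vanishing below the codimension of the singular locus}\label{sec:codim}
Let $X$ be a normal globally $F$-split projective variety of dimension $d\ge 1$ with an ample line bundle $\sL$, and put $c=d-s$. For a complex $M$ on $U$, we define the group of \emph{locally trivial} classes by
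\[H^n_\lt(U,M)=\operatorname{Ker}\bigl(H^n(U,M)\to H^0(X,R^n\iota_*M)\bigr).\]
It is the image of $H^n(X,\tau_{<n}R\iota_*M)$.

\begin{lem}\label{asymptotic}
Let $\sE$ be a vector bundle on $U$. For $m\gg0$, we have $H^i(U,\sE\otimes\sL^{-m})=0$ for $i\le c-2$, and $H^{c-1}_\lt(U,\sE\otimes\sL^{-m})=0$.
\end{lem}

\begin{proof}
The complex $M=\tau_{\le c-2}R\iota_*\sE$ has coherent cohomology by Grothendieck's finiteness theorem \cite[VIII, 2.3]{SGA2}. By Lemma \ref{serre}, it is enough to see that $H^i_x(M)=0$ for $i\le c-1$ and all closed points $x$. For $x\in U$ this holds because $c\le d$. For $x\notin U$ we have $R\Gamma_x(R\iota_*\sE)=0$, so $H^i_x(M)\cong H^{i-1}_x(\tau_{\ge c-1}R\iota_*\sE)=0$.
\end{proof}

\begin{thm}\label{smooth locus}
With the above notation, the following hold.
\begin{enumerate}
\item[\textup{(1)}] $H^i(U,\Omega_U^j\otimes\sL^{-1})=0$ for $i+j\le c-2$.
\item[\textup{(2)}] Suppose that $R^i\iota_*\Omega_U^j=0$ whenever $i\ge1$ and $i+j=c-2$. Then $H^i_\lt(U,\Omega_U^j\otimes\sL^{-1})=0$ for $i+j=c-1$.
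\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{asymptotic} and descending induction, we may assume the assertions for $\sL^p$. Put $K=F_*\Omega_U^\bullet\otimes\sL^{-1}$. Its terms are $K^r=F_*(\Omega_U^r\otimes\sL^{-p})$, and Theorem \ref{petrov} gives $K\cong\bigoplus_j\Omega_U^j\otimes\sL^{-1}[-j]$. For $n\le c-2$, all the groups $H^{n-r}(U,K^r)$ vanish. So $H^n(U,K)=0$, which proves (1).

For (2), put $n=c-1$; we may assume $n\ge1$. Since $H^n_\lt$ is an additive functor on the derived category, we have to show that each $w\in H^n_\lt(U,K)$ is zero. Let $K^{\ge r}$ be the subcomplex of terms of degree $\ge r$. Suppose that $r\le n-1$ and that $w$ lifts to $w_r\in H^n_\lt(U,K^{\ge r})$. The image of $w_r$ lies in $H^{n-r}_\lt(U,K^r)=0$, so $w_r$ lifts to $w_{r+1}\in H^n(U,K^{\ge r+1})$. In the exact sequence
\[R^{n-1-r}\iota_*K^r\to R^n\iota_*K^{\ge r+1}\to R^n\iota_*K^{\ge r},\]
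the first term vanishes by hypothesis if $r\le n-2$. In that case $w_{r+1}$ is again locally trivial. Starting from $w_0=w$, we therefore reach a lift
\[w_n\in H^n(U,K^{\ge n})\subseteq H^0(U,\Omega_U^n\otimes\sL^{-p}).\]
The last group is zero by Proposition \ref{H0}.
\end{proof}

\begin{cor}\label{lci}
Let $\sL$ be an ample line bundle on a globally $F$-split projective variety $X$ that is a locally complete intersection. Then $H^i(X,\Omega_X^j\otimes\sL^{-1})=0$ for $i+j<d-s$.
\end{cor}

\begin{proof}
If $c=d-s\le1$, there is only the trivial case $i=j=0$. Otherwise $X$ is normal by Serre's criterion. Put $\Sigma=X\setminus U$. For $j\le c$ and every point $x$, we have $\depth\Omega^j_{X,x}\ge\operatorname{ht}x-j$ (see \cite[Lemma 3.11]{ST}). Hence $\mathcal{H}^i_\Sigma(\Omega_X^j)=0$ for $i+j<c$. This gives the hypothesis of Theorem \ref{smooth locus} (2). It also shows that
\[H^i(X,\Omega_X^j\otimes\sL^{-1})\to H^i(U,\Omega_U^j\otimes\sL^{-1})\]
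is injective for $i+j<c$. For $i\ge1$, the image is locally trivial, so it is zero by Theorem \ref{smooth locus}. For $i=0$, the target is zero by Proposition \ref{H0}.
\end{proof}

\begin{cor}\label{isolated}
Let $X$ be a normal globally $F$-split projective variety with isolated singularities.
\begin{enumerate}
\item[\textup{(1)}] For $i+j\le d-2$ and every ample $\sL$, we have
\[H^i(X,\Omega_X^{[j]}\otimes\sL^{-1})\cong\bigoplus_{x\notin U}H^i_x(\Omega_X^{[j]}).\]
\item[\textup{(2)}] Fix $n<d$. The groups $H^i(X,\Omega_X^{[j]}\otimes\sL^{-1})$ with $i+j=n$ vanish for all ample $\sL$ if and only if the groups $H^i_x(\Omega_X^{[j]})$ with $i+j=n$ vanish for all $x\notin U$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{smooth locus} (1) and the long exact sequence of local cohomology. It implies (2) for $n\le d-2$. For $n=d-1$, the local vanishing is necessary by Lemma \ref{serre}. Conversely, it gives the hypothesis of Theorem \ref{smooth locus} (2) and the injectivity of restriction to $U$. We conclude as in Corollary \ref{lci}.
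\end{proof}

\begin{rem}\label{sharp}
Corollary \ref{lci} can fail for $i+j=d-s$. Let $p$ be odd, $c\ge2$ and $s\ge1$. Let $P=\PP(\sO\oplus\sO(1)^{\oplus(c+1)})$ over $\PP^s$, with fiber coordinates $w,x_0,\dots,x_c$ and base coordinates $t_0,\dots,t_s$. Let $X\subseteq P$ be defined by $q=x_0x_1+x_2^2+\dots+x_c^2$. The section $(qx_2\cdots x_cwt_0\cdots t_s)^{p-1}$ of $\omega_P^{1-p}$ splits $P$ compatibly with $X$. The singular locus of $X$ is $\Sigma=\{x_0=\dots=x_c=0\}\cong\PP^s$, of codimension $c$.

On the chart $w=1$, consider $\beta=\sum_i(-1)^ix_i\,dx_0\wedge\cdots\widehat{dx_i}\cdots\wedge dx_c$. Its class in $\Omega_X^c$ is killed by all the $x_i$. The class is nonzero, since otherwise $\beta$ would be a multiple of $dq$ for degree reasons, whereas $dq\wedge\beta\ne0$. It generates a subsheaf $\sO_\Sigma(c+1)\subseteq\Omega_X^c$. Hence $H^0(X,\Omega_X^c\otimes\sL^{-1})\ne0$ for the ample line bundle $\sL=\sO_P(1)\otimes\sO_{\PP^s}(1)$.
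\end{rem}

\section{One-forms on \texorpdfstring{$F$}{F}-pure surface singularities}\label{sec:surface}
In this section, $(R,\m,\kappa)$ is the local ring at a point of height two of a normal globally $F$-split variety of dimension $d\ge3$. Note that $\kappa$ is imperfect. The sequence \eqref{cartier} on the punctured spectrum gives connecting maps
\[\delta_e:\Omega_R^{[1]}\to H^2_\m(B_e).\]
If $\delta_1=0$, then every reflexive one-form is the Cartier image of a closed one, and iterating this shows that all the $\delta_e$ vanish. We use two results of Kawakami.

\begin{thm}[{\cite[Theorem A and Proposition H]{Kaw}}]\label{kawakami}
Let $R$ be as above.
\begin{enumerate}
\item[\textup{(1)}] Every element of $\Omega_R^{[d-1]}$ has at most logarithmic poles along the exceptional divisor of any proper birational morphism from a normal scheme.
\item[\textup{(2)}] If $R$ is $F$-rational, then $\delta_1=0$.
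\end{enumerate}
\end{thm}

\begin{lem}\label{gorenstein}
Suppose that $R$ is not $F$-rational. Then $R$ is Gorenstein, and the socle of $H^2_\m(R)$ is stable under $F$.
\end{lem}

\begin{proof}
The tight closure $N$ of zero in $H^2_\m(R)$ is nonzero and $F$-stable \cite{Sm}. It has finite length, since the punctured spectrum is regular. For $a\in\m$ and $\eta\in N$, we have $F^e(a\eta)=a^{p^e}F^e(\eta)=0$ for $e\gg0$. As $F$ is injective, $\m N=0$.

Choose $\eta\in N$ and $\theta\in\omega$ with $\theta\eta\ne0$. By \eqref{trace}, $\theta\eta=\Tr(c_\theta\theta\cdot F(\eta))$. So $c_\theta=\lambda\theta^{p-1}$ is a unit, and $\theta$ generates $\omega$. The socle is then one-dimensional, hence equal to $N$.
\end{proof}

Thus two cases are left: rational double points and non-rational Gorenstein singularities. In the first, we compute $\delta_1$ from an equation; compare the criterion for Frobenius liftability in \cite{Zd}.

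\begin{lem}\label{rdp}
If $R$ is a rational double point and $p\ne2$, then $\delta_1=0$.
\end{lem}

\begin{proof}
By Theorem \ref{kawakami} (2), we may assume that $R$ is not $F$-rational. Completion does not change $H^2_\m(B_1)$, so we may replace $R$ by $\widehat{R}=A/(f)$. Here $(A,\n)=\kappa[[x,y,z]]$ and $f=z^2+g(x,y)$.

\emph{Step 1: the equation.} We identify $H^2_\m(R)$ with the annihilator of $f$ in $H^3_\n(A)$, so that its Frobenius is $\eta\mapsto f^{p-1}\eta^p$. This map is injective and preserves the socle. Hence $f^{p-1}$ is a nonzero multiple of $(xyz)^{p-1}$ modulo $\n^{[p]}$, and so
\begin{equation}\label{fedder}
g^{(p-1)/2}\ \text{ generates the socle of }\ \kappa[[x,y]]/(x^p,y^p).
\end{equation}
Since $R$ is rational, the integral closure of $I^2$ lies in $I$ for every parameter ideal $I$ \cite{LT}. Taking $I=(x,y)$ and noting that $z\notin I$, we get $\ord g\le3$. If $g_0$ is the leading form of $g$, then \eqref{fedder} gives $g_0^{(p-1)/2}\in(x^p,y^p)$. This rules out degree two. It also rules out a cubic with a simple factor over $\overline{\kappa}$, since $g_0=y(x^2+\cdots)$ would produce the term $x^{p-1}y^{(p-1)/2}$. So $g_0$ is a cube over $\overline{\kappa}$.

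By Weierstrass preparation, we may now assume that $f=uz^2+g$ with $u\in\kappa[[x,y]]^\times$ and
\[g=x^3+ax^2+bx+c,\qquad a,b,c\in\kappa[[y]].\]
If $p\ge5$, we translate $x$ to make $a=0$; then $\ord b\ge3$ and $\ord c\ge4$. If $p=3$, then \eqref{fedder} says that $\ord a=2$, $\ord b\ge3$ and $\ord c\ge3$. In this case, if the coefficient $\gamma$ of $y^3$ in $c$ lies in $\kappa^3$, we translate $x$ to make $\ord c\ge4$. Finally, we cannot have both $\ord b\ge4$ and $\ord c\ge6$. Indeed, for $I=(x,y^2)$ we would have $(yz)^2\in I^4$ and $yz\notin I$.

\emph{Step 2: the Jacobian ideal.} The module $\Omega_A^1$ is free on the $dv$, where $v$ runs through $x,y,z$ and a $p$-basis of $\kappa$. Let $J\subseteq A$ be generated by $f$ and the coefficients of $df$. It contains $z$, $g$ and all partial derivatives of $g$. By Step 1, we are in one of the rows below.
\[
\begin{array}{l|c|c|c|c}
 & \text{weights of }x,y,z & h & p=3 & p\ge5\\ \hline
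p=3,\ \gamma\notin\kappa^3 & 2,2,3 & 6 & x^3,x^2y,xy^2,y^3 & \\
\ord c=4 & 4,3,6 & 12 & x^3,xy^2,y^3 & x^2,y^3\\
\ord b=3,\ \ord c\ge5 & 6,4,9 & 18 & x^3,x^2y,y^3 & x^3,xy^2,y^5\\
\ord b\ge4,\ \ord c=5 & 10,6,15 & 30 & x^3,xy^2,y^4 & x^2,xy^4,y^5
\end{array}
\]
In each row, the three weights add up to $h+1$, and all terms of $f$ have weight $\ge h$. The last two columns list monomials in the ideal generated by the lowest weight parts of elements of $J$. They are obtained from $g$ and
\[g_x=3x^2+2ax+b,\qquad g_y=a'x^2+b'x+c',\]
with the following additions. In the first row, $y^3$ comes from a derivation of $\kappa$ that does not kill $\gamma$. In the second row with $p=3$, we get $xy^2$ after cancelling the $y^3$-term of $g_x$ against $g_y$. In the last row with $p=5$, \eqref{fedder} forces $\ord b=4$, so $g_y$ gives $xy^3$.

Every monomial of weight $\ge h$ is divisible by $z$ or by a listed monomial. Since $A$ is complete, $J$ contains all monomials of weight $\ge h$.

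\emph{Step 3: the obstruction.} Let $\zeta$ be the $p$-linear endomorphism of $\Omega^1_A$ with $\zeta(dv)=v^{p-1}dv$ on the above basis. It takes values in closed forms and is a section of $C$. Hence $\zeta(df)=f^{p-1}df+d\Delta$ for some $\Delta\in A$. As $d$ preserves weights, we may choose $\Delta$ with all terms of weight $\ge ph$.

Let $\alpha\in\Omega_R^{[1]}$. The conormal sequence on the punctured spectrum sends $\alpha$ to a class $\eta\in H^2_\m(R)$ with $\eta\,df=0$, that is, with $J\eta=0$. Applying $\zeta$ to local lifts of $\alpha$ shows that $\delta_1(\alpha)=\psi(\Delta\cdot F(\eta))$.

Write $\eta\in H^3_\n(A)$ as a combination of monomials with negative exponents. It is killed by all monomials of weight $\ge h$, so its terms have weight at least $-(h-1)-(h+1)=-2h$. The terms of $\Delta f^{p-1}\eta^p$ therefore have weight at least
\[ph+(p-1)h-2ph=-h.\]
But $H^3_\n(A)$ lives in weights $\le-h-1$. Thus $\Delta\cdot F(\eta)=0$.
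\end{proof}

For $p>5$, the extension statement in the next lemma is a case of \cite[Theorem D]{KS}. The device of wedging a one-form up to degree $d-1$ also appears in \cite{Kaw}.

\begin{lem}\label{elliptic}
Suppose that $R$ is Gorenstein and not rational. Let $Y\to\Spec R$ be the minimal resolution, with reduced exceptional divisor $E$. Then $E$ has normal crossings, and $\Omega_R^{[1]}=H^0(Y,\Omega_Y^1(\log E))$.
\end{lem}

\begin{proof}
Let $-D$ be the divisor on $Y$ of a generator of $\omega$. It is nef by minimality, so $D\ge0$. We have $H^1(Y,\omega_Y)=0$ by \cite[Theorem 2.3]{Lip}. As $R$ is not rational, $D\ne0$, and then nefness shows that $D$ has support $E$. The section $\lambda$ is regular on $Y$ and vanishes along $(p-1)D$, so $\sigma$ extends to a splitting of $Y$. The divisor of a splitting has coefficients $\le p-1$. Therefore $D=E$, and $E$ is compatibly split. In particular $E$ is globally $F$-split, and $H^1(Y,\sO_Y(-E))=0$ gives $H^0(E,\sO_E)=\kappa$.

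We claim that $E$ is a nodal curve over $\kappa$ (cf.~\cite[Section 2]{GLP}). Let $q=p^e$. On global sections, $\sigma^e$ induces a nonzero functional $\kappa^{1/q}\to\kappa$, which generates $\Hom_\kappa(\kappa^{1/q},\kappa)$ over $\kappa^{1/q}$. Hence the map
\[F^e_*\sO_E\to\sHom_\kappa(\kappa^{1/q},\sO_E)\cong\sO_E\otimes_\kappa\kappa^{1/q},\qquad f\mapsto(a\mapsto\sigma^e(af)),\]
is a linear retraction of $\sO_E\otimes_\kappa\kappa^{1/q}\to F^e_*\sO_E$. So $E\otimes_\kappa\kappa^{1/q}$ is $F$-split, hence seminormal, for every $q$. It follows that $E\otimes_\kappa\overline{\kappa}$ is seminormal. It is also Gorenstein, so its singularities are nodes, as claimed. Thus $E$ has normal crossings in $Y$, and its strata are smooth over $\kappa$ \cite[Tag 0C46]{Sta}.

Let $t_1,\dots,t_{d-2}\in R$ lift a separating transcendence basis of $\kappa/k$. By the smoothness of the strata, the $dt_i$ span a trivial subbundle of rank $d-2$ of $\Omega_Y^1(\log E)$. Suppose that $\alpha\in\Omega_R^{[1]}$ is not logarithmic. Let $P\ne0$ be the smallest effective exceptional divisor such that $\alpha$ is a section of $\Omega^1_Y(\log E)(P)$. Since $P^2<0$, some component $E_0$ of $P$ has $P\cdot E_0<0$. The form $\alpha\wedge dt_1\wedge\dots\wedge dt_{d-2}$ is logarithmic by Theorem \ref{kawakami} (1). So the nonzero section $\alpha|_{E_0}$ of $\Omega^1_Y(\log E)(P)|_{E_0}$ lies in the subbundle $\sO_{E_0}(P)^{\oplus(d-2)}$ spanned by the $dt_i$. This contradicts $P\cdot E_0<0$.
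\end{proof}

\begin{prop}\label{local}
If $p=2$, assume that $R$ is $F$-rational or is not a rational double point. Then there are finite length $W_eR$-submodules $N_e\subseteq H^2_\m(W_eR)$ for $e\ge1$, and a finite length submodule $S\subseteq H^2_\m(\Omega_R^{[1]})$, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $F(N_e)\subseteq N_e$, and $0\to N_{e-1}\xrightarrow{V}N_e\xrightarrow{\rho}N_1\to0$ is exact.
\item[\textup{(b)}] The image of $\delta_e$ lies in $\psi(N_e)$.
\item[\textup{(c)}] For every $e$, the map $H^2_\m(B_e)\to H^2_\m(\Omega_R^{[1]})$ sends $\psi(N_e)$ into $S$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\delta_1=0$, take $N_e=0$ and $S=0$. Otherwise, by Theorem \ref{kawakami} (2) and Lemmas \ref{gorenstein} and \ref{rdp}, we are in the situation of Lemma \ref{elliptic}.

Put $N_e=H^1(Y,W_e\sO_Y)$. The sequence in (a) is exact because $W_eR\to R$ is onto and $H^2$ vanishes on $Y$. The map $N_1\to H^1(Y\setminus E,\sO_Y)=H^2_\m(R)$ is injective, since $H^1_E(Y,\sO_Y)=0$ \cite[Theorem 2.4]{Lip}. By induction, $N_e$ embeds in $H^2_\m(W_eR)$.

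The logarithmic Cartier isomorphism shows that the kernel of the iterated logarithmic Cartier operator on one-forms is the sheaf $B_e$ of $Y$, without poles. So \eqref{cartier} extends to an exact sequence
\[0\to B_e\to Z_e(\log E)\to\Omega_Y^1(\log E)\to0\]
on $Y$. By Lemma \ref{elliptic}, $\delta_e$ factors through $H^1(Y,B_e)$, which is a quotient of $N_e$. This proves (b). For (c), take for $S$ the image of $H^1(Y,\Omega_Y^1)$.
\end{proof}

\section{Akizuki-Nakano vanishing for reflexive one-forms}\label{sec:oneforms}
Throughout this section, $X$ is a normal globally $F$-split projective variety of dimension $d\ge3$ that satisfies the following condition:
\begin{enumerate}
\item[$(\ast)$] either $p\ne2$, or every two-dimensional local ring of $X$ that is a rational double point is $F$-rational.
\end{enumerate}
We apply Proposition \ref{local} at each point of height two, taking zero modules at the regular points. This gives families $N_e$ and $S$. Put
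\[\sW_e^\bullet=C^\bullet(W_e\sO_X,N_e),\qquad\sB_e^\bullet=C^\bullet(B_e,\psi(N_e)).\]
By Lemma \ref{sigma}, $N_1$ is stable under $\sigma$. Hence the sequence
\begin{equation}\label{split}
0\to\sW_1^\bullet\xrightarrow{F}F_*\sW_1^\bullet\xrightarrow{\psi}\sB_1^\bullet\to0
\end{equation}
is exact and split by $\sigma$. We also have a commutative diagram with exact rows
\begin{equation}\label{diagram}
\vcenter{\xymatrix@R=18pt{
0\ar[r]&\sW_{e-1}^\bullet\ar[r]^{V}\ar[d]^{\psi}&\sW_e^\bullet\ar[r]^{\rho}\ar[d]^{\psi}&\sW_1^\bullet\ar[r]\ar[d]^{\psi}&0\\
0\ar[r]&F_*\sB_{e-1}^\bullet\ar[r]^{V}&\sB_e^\bullet\ar[r]^{\rho}&\sB_1^\bullet\ar[r]&0.}}
\end{equation}
Given \eqref{witt} and Proposition \ref{local} (a), the only point to check is that $\psi(w)\in V\psi(N_{e-1})$ whenever $w\in N_e$ and $\psi(\rho w)=0$. For such $w$ we have $\rho w=F(\sigma\rho w)$, and $\sigma\rho w\in N_1$ lifts to some $v\in N_e$. Then $w-Fv\in VN_{e-1}$ and $\psi(w)=\psi(w-Fv)$.

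Let $x$ be a point of height three and $R=\sO_{X,x}$. We call an element of $\mathcal{H}^2(\sW_e^\bullet)_x$ \emph{bounded} if it lies in a finitely generated $F$-stable $W_eR$-submodule. The bounded elements form an $F$-stable submodule $T_{e,x}$.

\begin{prop}\label{bounded}
Let $\sL$ be ample and $e\ge1$. A global section $b$ of $\sB_e^2\otimes\sL^{-1}$ is a coboundary if $[b]_x\in\psi(T_{e,x})$ for every point $x$ of height three.
\end{prop}

\begin{proof}
We use induction on $e$, for all $\sL$ at once. Since $\mathcal{H}^2(\sW_1^\bullet)_x$ is a quotient of $H^3_x(\sO_X)$, Lemma \ref{sigma} gives
\begin{equation}\label{sigma3}
\sigma(\eta)\in R\eta\quad\text{for all }\eta\in\mathcal{H}^2(\sW_1^\bullet)_x.
\end{equation}

Let $e=1$. By \eqref{split}, $b=\psi(\tilde b)$ for a unique global section $\tilde b$ of $\sW_1^2\otimes\sL^{-p}$ with $\sigma(\tilde b)=0$. If $[b]_x=\psi(\eta)$ with $\eta$ bounded, then $[\tilde b]_x=\eta-F\sigma(\eta)$, which is bounded by \eqref{sigma3}. So the classes $F^n[\tilde b]_x$, $n\ge0$, generate a submodule of finite length. By Lemma \ref{cousin} (3) and (4), $F^n(\tilde b)$ is a coboundary for $n\gg0$. Hence so is $b=\psi\sigma^nF^n(\tilde b)$.

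Let $e\ge2$. By the first case, $\rho(b)$ is a coboundary. The terms in \eqref{diagram} are flasque, so after subtracting a coboundary we may write $b=V(b')$, with $b'$ a global section of $\sB_{e-1}^2\otimes\sL^{-p}$. It suffices to show that $[b']_x\in\psi(T_{e-1,x})$.

We first observe that
\begin{equation}\label{preimage}
V^{-1}(T_{e,x})\subseteq T_{e-1,x}.
\end{equation}
Indeed, $V$ commutes with $F$, and it is $W_eR$-linear when $W_eR$ acts on its source through the Frobenius $W_eR\to W_{e-1}R$. Its kernel is the image of the connecting map $\beta:\mathcal{H}^1(\sW_1^\bullet)_x\to\mathcal{H}^2(\sW_{e-1}^\bullet)_x$, and is finitely generated by Lemma \ref{cousin} (1). Since $W_eR$ is Noetherian, the preimage of a finitely generated $F$-stable submodule is finitely generated and $F$-stable. The same then holds for its $W_{e-1}R$-span.

Now write $[b]_x=\psi(w)$ with $w\in T_{e,x}$. As $\psi(\rho w)=0$, we get $\rho w=F(\sigma\rho w)$. By \eqref{sigma3}, $\sigma\rho w=a\cdot\rho w$ for some $a\in R$. Let $[a]$ be its Teichm\"uller lift. The bounded element $w-F([a]w)$ is killed by $\rho$, so it equals $V(w')$, where $w'$ is bounded by \eqref{preimage}. Since $\psi F=0$, the class $[b']_x-\psi(w')$ is killed by $V$. It therefore comes from $\mathcal{H}^1(\sB_1^\bullet)_x$. By \eqref{split}, $\mathcal{H}^1(\sW_1^\bullet)_x$ surjects onto this group, so the class lies in $\psi(\operatorname{Im}\beta)$. Finally, $\operatorname{Im}\beta\subseteq T_{e-1,x}$ by \eqref{preimage}.
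\end{proof}

\begin{thm}\label{one-forms}
Let $X$ be a normal globally $F$-split projective variety of dimension $d\ge3$ satisfying $(\ast)$. Then $H^1(X,\Omega_X^{[1]}\otimes\sL^{-1})=0$ for every ample line bundle $\sL$.
\end{thm}

\begin{proof}
Put $M=\Omega_X^{[1]}\otimes\sL^{-1}$. The sheaf $C^0(M)$ is flasque, and $C^0(M)/M$ embeds in $C^1(M)$. So a class in $H^1(X,M)$ is represented by a global section $a$ of $C^1(M)$ that lies locally in the image of $\partial$. We must show that $a$ is a coboundary.

Fix $e\ge1$. The sequence $0\to B_e\to Z_e\to\Omega_X^{[1]}\to0$ is exact at points of height $\le1$, so $a$ lifts to a global section $\tilde a$ of $C^1(Z_e)\otimes\sL^{-1}$. At a point $y$ of height two we have the exact sequence
\[\Omega^{[1]}_{X,y}\xrightarrow{\delta_e}H^2_y(B_e)\to H^2_y(Z_e)\to H^2_y(\Omega_X^{[1]}).\]
Since $\partial a=0$, the section $\partial\tilde a$ comes from a global section of $C^2(B_e)\otimes\sL^{-1}$. By Proposition \ref{local} (b), the image $b$ of that section in $\sB_e^2\otimes\sL^{-1}$ is uniquely determined.

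At a point $x$ of height three, $a$ lies in the image of $\partial$. So $\tilde a$ differs from an element of $\partial C^0(Z_e)_x$ by an element of $C^1(B_e)_x$, and therefore $[b]_x=0$. By Proposition \ref{bounded}, $b$ is a coboundary. After changing $\tilde a$ by a global section of $C^1(B_e)\otimes\sL^{-1}$, we may thus assume that $b=0$.

We now regard $\tilde a$ as a section of $C^1(\Omega_X^{[1]})\otimes\sL^{-p^e}$, using $Z_e\subseteq F^e_*\Omega_X^{[1]}$. By Proposition \ref{local} (c), it is a cocycle of $C^\bullet(\Omega_X^{[1]},S)\otimes\sL^{-p^e}$. The family $S$ does not depend on $e$. So if $e$ was chosen large enough, Lemma \ref{cousin} (2) gives $\tilde a=\partial\theta$ for a rational section $\theta$ of $F^e_*\Omega_X^{[1]}\otimes\sL^{-1}$.

The polar parts of $\theta$ lie in $Z_e$, so the image of $\theta$ in $(F^e_*\Omega_U^1/Z_e)\otimes\sL^{-1}$ is regular on $U$. This sheaf is an iterated extension of subsheaves of $F^i_*(\Omega_U^2\otimes\sL^{-p^i})$, and it has no nonzero sections by Proposition \ref{H0}. Hence $\theta$ is a rational section of $Z_e\otimes\sL^{-1}$. Applying the iterated Cartier operator to $\tilde a=\partial\theta$ shows that $a$ is a coboundary.
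\end{proof}

\begin{cor}\label{threefold}
Let $\sL$ be an ample line bundle on a normal globally $F$-split projective 3-fold $X$ satisfying $(\ast)$. Then $H^i(X,\Omega_X^{[j]}\otimes\sL^{-1})=0$ for $i+j<3$ and $(i,j)\ne(2,0)$. The remaining group vanishes for all ample $\sL$ if and only if $X$ is Cohen-Macaulay.
\end{cor}

\begin{proof}
Proposition \ref{H0} and Theorem \ref{one-forms} cover $j\ge1$. For $j=0$, the splitting embeds $H^i(X,\sL^{-1})$ in $H^i(X,\sL^{-p^e})$, and Lemma \ref{serre} applies.
\end{proof}

Characteristic two is special for the local problem: logarithmic extension of one-forms fails there on some $F$-pure 3-folds \cite[Theorem D]{Kaw}. We do not know whether this affects the global vanishing.

\begin{ques}\label{question}
Let $\sL$ be an ample line bundle on a normal globally $F$-split projective variety $X$. Is $H^1(X,\Omega_X^{[j]}\otimes\sL^{-1})=0$ for all $j\le d-2$? In particular, can $(\ast)$ be removed from Theorem \ref{one-forms}?
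\end{ques}

Since this group embeds in $H^1(U,\Omega_U^j\otimes\sL^{-1})$, Theorem \ref{smooth locus} (1) gives a positive answer for $j\le d-s-3$.

\section{Deformations of globally \texorpdfstring{$F$}{F}-split Fano varieties}
In dimension three, the next result is due to Kawakami \cite[Corollary F]{Kaw}. Before that, it was proved in \cite[Theorem 1.3]{ST} under a hypothesis on the plurianticanonical systems.

\begin{thm}\label{fano}
A globally $F$-split Fano variety $X$ with isolated complete intersection singularities has unobstructed deformations and lifts to $W(k)$.
\end{thm}

\begin{proof}
The cotangent complex of $X$ is $\Omega_X^1$. So the obstructions to deforming $X$, in equal or mixed characteristic, lie in $\Ext^2(\Omega_X^1,\sO_X)$ \cite{Il1}. This group is dual to $H^{d-2}(X,\Omega_X^1\otimes\omega_X)$, which vanishes by Corollary \ref{lci}. The resulting formal lifting to $W(k)$ is algebraizable, because the inverse of its relative dualizing sheaf lifts the ample line bundle $\omega_X^{-1}$.
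\end{proof}

\section{Kodaira vanishing for thickenings}
Let $X\subseteq\PP^N_k$ be a locally complete intersection variety with ideal sheaf $\mathcal{I}$, and let $X_t$ be defined by $\mathcal{I}^t$. In characteristic zero, Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ} proved that $H^i(X_t,\sO_{X_t}(-\ell))=0$ for $i<d-s$ and all $\ell,t\ge1$. They deduced this from a version of Theorem \ref{char0} (2) for the cotangent complex.

\begin{thm}\label{thick}
Suppose that $X$ is globally $F$-split. If $t\le p$, or if $\mathcal{I}/\mathcal{I}^2$ is a direct sum of line bundles, then $H^i(X_t,\sO_{X_t}(-\ell))=0$ for $i<d-s$ and $\ell\ge1$.
\end{thm}

\begin{proof}
By \cite[Theorem 5.3]{ST}, this conclusion holds as soon as $H^i(X,\Omega_X^j(-\ell))=0$ for $i+j<d-s$ and $\ell\ge1$. That is Corollary \ref{lci}.
\end{proof}

Sato and Takagi asked whether the restriction on $t$ is needed for globally $F$-regular 3-folds \cite[Question 5.7]{ST}. It is.

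\begin{thm}\label{counter}
Let $X$ be the blow-up of $\PP^3_k$ at a rational point, embedded in $\PP^8_k$ by the quadrics through that point. Then $H^2(X_{p+1},\sO_{X_{p+1}}(-1))\ne0$.
\end{thm}

\begin{proof}
The variety $X$ is smooth and toric, hence globally $F$-regular. Let $E\cong\PP^2$ be the exceptional divisor, and put $\sC=\mathcal{I}/\mathcal{I}^2$. We construct injections
\begin{multline*}
H^1(\sO_X(-pE)(-1))\hookrightarrow H^1((F^*\Omega_X^1)(-1))\hookrightarrow H^2((F^*\sC)(-1))\\
\hookrightarrow H^2((S^p\sC)(-1))\hookrightarrow H^2(\sO_{X_{p+1}}(-1)).
\end{multline*}
This is enough. Indeed, by Kodaira vanishing on $X$, the first group is $H^0(\sO_{pE}(-1))$, which contains
\[H^0(\sO_E(-(p-1)E)(-1))=H^0(\PP^2,\sO(p-2))\ne0.\]

For the first injection, pull back by $F$ the toric Euler sequence
\[0\to\Omega_X^1\to\textstyle\bigoplus_D\sO_X(-D)\to\sO_X^{\oplus2}\to0,\]
where $D$ runs through the invariant prime divisors, one of which is $E$. This gives $H^1((F^*\Omega_X^1)(-1))\cong\bigoplus_DH^1(\sO_X(-pD)(-1))$. In the same way, the Euler sequence of $\PP^8$ gives $H^1((F^*\Omega^1_{\PP^8}|_X)(-1))=0$. So the pull-back of the conormal sequence gives the second injection.

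The norm map from the symmetric to the divided power fits in an exact sequence
\[0\to F^*\sC\to S^p\sC\to D_p\sC\to F^*\sC\to0.\]
We have $H^0((F^*\sC)(-1))=0$, since $\sC\subseteq\sO_X(-1)^{\oplus9}$. By \cite[Proposition 5.2]{ST}, Corollary \ref{lci} implies that $H^i((D_p\sC)(-1))=0$ for $i<3$. Hence $H^1((S^p\sC/F^*\sC)(-1))=0$, which gives the third injection. The last one comes from $0\to S^p\sC\to\sO_{X_{p+1}}\to\sO_{X_p}\to0$, since $H^1(\sO_{X_p}(-1))=0$ by Theorem \ref{thick}.
\end{proof}

\end{document}
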